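# On the power of the best split likelihood ratio test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal inference tests any composite hypothesis at a guaranteed finite-sample level by means of a split likelihood ratio. The power it gives up has been understood only for particular models and estimators. We determine this loss, up to constant factors, for arbitrary null and alternative hypotheses in Gaussian location models and in models with bounded likelihood ratios. The loss is governed by an index $\kappa$ that measures how much the null model overfits its own data. Every split likelihood ratio test has size exponentially small in $\kappa$. Conversely, every test with sufficiently small size on this scale can be matched by a split likelihood ratio test with a plug-in estimator. When $\kappa$ grows sublinearly in the sample size, as it always does in the Gaussian case, universal inference at level $\alpha$ therefore needs the same order of sample size as the best test at level $\alpha e^{-\kappa}$. For regular hypotheses in high dimensions we also find the sharp detection boundary over all estimators. The optimal splitting ratio then always lies between $1/3$ and $1/2$.

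## 1. Introduction

Calibrating a likelihood ratio test is difficult when the hypotheses have singularities, boundaries or unidentified parameters. The *split likelihood ratio test* (SLRT) of Wasserman, Ramdas and Balakrishnan (2020) avoids this difficulty. It fits a density on one part of the data and compares its likelihood on the other part with the maximized null likelihood. The critical value is the same in every model. Those authors asked how close to optimal the resulting test is.

The known answers concern specific settings. Wasserman et al. (2020) bound the diameter of the associated confidence sets under bracketing conditions, and Dunn et al. (2023) analyze the Gaussian mean in detail. Strieder and Drton (2022) derive the local limit distribution in smooth models and use it to choose the splitting ratio. Their work and that of Tse and Davison (2022) show that nuisance parameters reduce power. Takatsu (2025) quantifies the asymptotic conservativeness in regular models. Shi and Drton (2024) show that the SLRT has the detection rate of the classical test in a Gaussian mixture problem. Pull and Ramdas (2026) obtain a uniformly more powerful variant with optimal Bahadur rates at fixed alternatives. These results do not say which composite problems the SLRT can solve at a given sample size when its estimator is chosen well.

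We answer this question in terms of the *overfitting index* $\kappa_n(\theta)$ introduced in Section 2. For a regular null hypothesis of dimension $k$, it is about $\frac k2\log 2$. The main result, proved in Section 3, can be summarized as follows.

> The best SLRT at level $\alpha$ needs, up to a constant factor, as many observations as the best of all tests whose rejection probability at each null point $\theta$ is at most $\alpha e^{-\kappa_n(\theta)}$.

In Gaussian location models this holds with universal constants, for all null and alternative sets in all dimensions. In models with bounded likelihood ratios it holds under a sublinear growth condition on $\kappa_n$, and the two underlying theorems hold without that condition. No smoothness, convexity or compactness is required. Questions about the power of universal inference thus become questions of ordinary minimax testing.

For example, suppose that $p$ Gaussian means are tested in the presence of $k\ge1$ nuisance means. The required noncentrality is of order $\sqrt p$ for the best test, $k+\sqrt{kp}$ for the best SLRT, and $k+p$ for the SLRT with the maximum likelihood estimator. Section 3.3 gives the sharp constant and the optimal splitting ratio. Section 4 treats examples and models with unbounded likelihood ratios, and Section 5 treats averages over several splits.

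The proof draws on several known ideas. We turn a test into a martingale by conditioning, as do Koning and van Meer (2025), and in the Gaussian case we use the drift of Föllmer (1985). We average the increments as in online-to-batch conversion (Cesa-Bianchi, Conconi and Gentile, 2004). Curvature of the null is handled by a step in the spirit of the star estimator (Audibert, 2007; Liang, Rakhlin and Sridharan, 2015). Lemma 3.6 is related to Bayesian proofs of Sudakov-type bounds (Zadik, 2026; Liu and Zadik, 2026). That sample splitting can attain minimax testing rates was shown for specific problems by Gerber, Han and Polyanskiy (2023) and Kim and Ramdas (2024).

**Notation.** Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on the bound $B$ in (A2) below, and they are universal in the Gaussian case. We write $a\asymp b$ if $ca\le b\le Ca$. The first $p$ coordinates of a vector $X$ are denoted by $X_{[p]}$.

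## 2. Background on the split likelihood ratio test

Let $\{P_\theta:\theta\in\Theta\}$ be a model with densities $p_\theta$ with respect to a measure $\mu$ on a standard Borel space. From i.i.d. observations we test
$$H_0:\theta\in\Theta_0\quad\text{versus}\quad H_1:\theta\in\Theta_1,$$
where $\Theta_0,\Theta_1\subset\Theta$ are arbitrary. For measurability, we assume that every null density is a pointwise limit of densities from a fixed countable subset of $\Theta_0$. Tests and estimators may be randomized.

Write $\ell_n(\theta)$ for the log-likelihood of $n$ observations, and let
$$M_n(y_1,\dots,y_n)=\sup_{\theta\in\Theta_0}\prod_{i=1}^n p_\theta(y_i).$$
Split the sample into a holdout set $D_0$ of size $n_0$ and a training set $D_1$ of size $n_1$. The splitting ratio is $m_0=n_0/(n_0+n_1)$, and $m_1=1-m_0$. Given a density $q(\cdot\mid D_1)$ for the holdout set, the SLRT of nominal level $\alpha$ rejects if
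$$T:=\frac{q(D_0\mid D_1)}{M_{n_0}(D_0)}>\frac1\alpha .$$
Under the null, $\mathbb E[T\mid D_1]\le1$, so the test is valid.

We call the test a *plug-in SLRT* if $q$ is the $n_0$-fold product of an estimated density. This is the original form of the method. The estimated density need not belong to the model. Our lower bounds allow general $q$, while the main upper bound uses a plug-in SLRT.

**Definition 2.1** (Overfitting index). For $\theta\in\Theta_0$, let $W_n(\theta)=\sup_{\theta'\in\Theta_0}\ell_n(\theta')-\ell_n(\theta)$, and set
$$\kappa_n(\theta)=-\log \mathbb E_\theta\, e^{-W_n(\theta)} .$$

Thus $e^{-\kappa_n(\theta)}$ is the expected likelihood of the true parameter relative to the null maximum. We have $0\le\kappa_n(\theta)\le\mathbb E_\theta W_n(\theta)$. For a simple null, $\kappa_n=0$. If $2W_n(\theta)$ has a $\chi^2_k$ limit, then $\kappa_n(\theta)\to\frac k2\log 2$. The definition applies equally at singular points and to nonparametric hypotheses.

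## 3. Finite-sample theory for the SLRT

We consider two settings.

- **(A1)** $P_\theta=\mathcal N_d(\theta,\mathrm{Id})$, with $\Theta\subset\mathbb R^d$ arbitrary.
- **(A2)** $\mu$ is a probability measure, and $1/B\le p_\theta\le B$ for all $\theta\in\Theta$ and some $B\ge2$.

Setting (A1) contains the limit experiments studied by Strieder and Drton (2022), with arbitrary tangent cones. Setting (A2) covers every model with uniformly bounded likelihood ratios, by taking one of its members as $\mu$. Some corollaries also use a growth condition, and their constants may then depend on $G$ and $\gamma$.

- **(A3)** There are $G\ge1$ and $\gamma\in[0,1)$ such that $\kappa_N(\theta)\le G(N/n)^\gamma(1+\kappa_n(\theta))$ for all $n\le N$ and $\theta\in\Theta_0$.

Condition (A3) holds whenever $\kappa_n$ is bounded. It is automatic under (A1), with $G=1$ and $\gamma=1/2$. Indeed, there we can represent all $W_n(\theta)$ as
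$$\sup_{h\in\Theta_0-\theta}\{\sqrt n\langle\xi,h\rangle-n|h|^2/2\}$$
with a single $\xi\sim\mathcal N_d(0,\mathrm{Id})$. Then $W_N\le\sqrt{N/n}\,W_n$, and Jensen's inequality gives $\kappa_N\le\sqrt{N/n}\,\kappa_n$.

### 3.1. Size and power

**Theorem 3.1** (Size of the SLRT). *In every dominated model, every SLRT satisfies*
$$P_\theta(T>1/\alpha\mid D_1)\le\big(\alpha e^{-\kappa_{n_0}(\theta)}\big)^{1/2},\qquad\theta\in\Theta_0 .$$

*Proof.* Let $p$ be the density of $D_0$ under $\theta$. By the Cauchy–Schwarz inequality,
$$\mathbb E_\theta[\sqrt T\mid D_1]=\int\sqrt q\,\frac{p}{\sqrt{M_{n_0}}}\le\Big(\int\frac{p^2}{M_{n_0}}\Big)^{1/2}=e^{-\kappa_{n_0}(\theta)/2}. \tag{1}$$
Markov's inequality completes the proof. ∎

The main theorem is a converse. It shows that this reduction of the level is the only loss, up to constants.

**Theorem 3.2** (Power of the best SLRT). *Assume (A1) or (A2). There are constants $A$ and $C$ such that the following holds for all $\alpha,\beta\in(0,1)$. Suppose that a test $\varphi$ based on $n$ observations satisfies*
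$$\mathbb E_\theta\varphi\le\alpha e^{-A(1+\kappa_n(\theta))}\quad(\theta\in\Theta_0),\qquad \mathbb E_\tau\varphi\ge\tfrac45\quad(\tau\in\Theta_1). \tag{2}$$
*Then there is a plug-in SLRT of nominal level $\alpha$, with $m_0=1/3$ and at most $Cn\log(2/\beta)$ observations, whose power is at least $1-\beta$ on $\Theta_1$.*

The proof is given in Section 3.2. To state the consequences, fix $\alpha\le1/20$ and require power at least $0.9$ on $\Theta_1$. Define the smallest sample size at which this is possible for each of four classes of tests:

- $N_{\rm plug}$ for plug-in SLRTs of nominal level $\alpha$;
- $N_{\rm split}$ for all SLRTs of nominal level $\alpha$;
- $N_\kappa$ for all tests with $\mathbb E_\theta\varphi\le\alpha e^{-\kappa_n(\theta)}$ on $\Theta_0$, where $n$ is the sample size of the test;
- $N_{\rm opt}$ for all tests of level $\alpha$.

**Corollary 3.3** (Equivalence). *Assume (A1), or (A2) and (A3). For all $\Theta_0$ and $\Theta_1$,*
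$$cN_\kappa\le N_{\rm split}\le N_{\rm plug}\le CN_\kappa .$$

*Proof.* We use majority votes. Apply a test to $J$ independent blocks, and reject if at least $J/2$ blocks reject. By Chernoff's bound,
$$\text{size } s\ \text{ becomes at most } (4s)^{J/2},\qquad \text{type II error } \tfrac15\ \text{ becomes at most } 0.8^J. \tag{3}$$
Suppose that a test on $n$ observations has power at least $4/5$ and satisfies
$$\mathbb E_\theta\varphi\le\alpha^{1/2}e^{-c\kappa_n(\theta)},\qquad\theta\in\Theta_0. \tag{4}$$
Since $16\alpha\le\alpha^{1/14}$, the vote has size at most $\alpha^{J/56}e^{-cJ\kappa_n(\theta)/2}$. For $J\ge112$ this is at most $\alpha e^{-c'J(1+\kappa_n(\theta))}$. By (A3), $\kappa_{Jn}\le GJ^\gamma(1+\kappa_n)$. Hence, for any prescribed $A$, a constant number $J$ of blocks gives size at most $\alpha e^{-A(1+\kappa_{Jn}(\theta))}$ and power at least $0.9$.

Applying this to a test that attains $N_\kappa$, and then using Theorem 3.2, proves the last inequality. The middle inequality is trivial.

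For the first inequality, take an SLRT with power $0.9$. Use one training set and $J=56\lceil(n_0+n_1)/n_0\rceil$ independent holdout sets, and take the majority vote. The expected fraction of accepting holdout sets under an alternative is at most $0.1$. By Markov's inequality, the vote has power at least $4/5$. By Theorem 3.1 and (3), applied conditionally on $D_1$, its size is at most
$$(16\alpha)^{J/4}e^{-J\kappa_{n_0}(\theta)/4}\le\alpha^{1/2}e^{-J(1+\kappa_{n_0}(\theta))/40}.$$
Regard it as a test on $n=2Jn_0\le224(n_0+n_1)$ observations. Since $\kappa_n\le2GJ(1+\kappa_{n_0})$, it satisfies (4). The first part of the proof now gives $N_\kappa\le C(n_0+n_1)$. ∎

**Corollary 3.4** (Distance from minimax optimality). *Assume (A1) or (A2), and suppose that $\kappa_n(\theta)\le\bar\kappa$ for all $n$ and all $\theta\in\Theta_0$. For every $\Theta_1$,*
$$N_{\rm plug}\le C\Big(1+\frac{\bar\kappa}{\log(1/\alpha)}\Big)N_{\rm opt}.$$

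*Proof.* A vote over $J$ copies of an optimal test has size at most $(4\alpha)^{J/2}\le\alpha^{J/4}$. It satisfies (2) once $J\ge4+4A(1+\bar\kappa)/\log(1/\alpha)$. ∎

Section 4 shows that this factor cannot be improved.

### 3.2. Construction of the estimator

We may replace $\Theta_0$ by its countable subset, since this changes neither $M_n$ nor $\kappa_n$.

Under (A1), $|\theta-\theta'|$ is the Euclidean distance. Under (A2), we use the same symbol for the pseudometric
$$|\theta-\theta'|^2=\operatorname{Var}_\mu(\log p_\theta-\log p_{\theta'}).$$
In that case $f=\log(p_{\theta'}/p_\theta)$ is bounded and $\mathbb E_\theta e^f=1$. Hence $|\mathbb E_\theta f|=\log\mathbb E_\theta e^{f-\mathbb E_\theta f}\le C\operatorname{Var}_\theta f$. It follows that $|\theta-\theta'|^2$, $\int f^2d\mu$ and $\mathbb E_\theta(e^f-1)^2$ are comparable. In both settings,
$$\mathrm{KL}(P_\theta\|P_{\theta'})\le C|\theta-\theta'|^2,\qquad \mathbb E_\theta(p_{\theta'}/p_\theta)^2\le e^{C|\theta-\theta'|^2}. \tag{5}$$

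For a true parameter $\tau\in\Theta$, set
$$F(\theta)=\mathbb E_\tau\log p_\theta(X),\qquad \nu_N(\theta)=\ell_N(\theta)-NF(\theta).$$
Let $V(\theta,r)$ be the closed ball of radius $r$ around $\theta$ in $\Theta_0$. For nonempty $V\subset\Theta_0$, define
$$R_N(V)=\sup_{\tau\in\Theta}\mathbb E_\tau\sup_{\theta\in V}\nu_N(\theta).$$
Averaging over subsamples shows that $N^{-1}\mathbb E_\tau\sup_V\nu_N$ is nonincreasing in $N$. So is $R_N(V)/N$.

For $V\subset V(\theta,r)$, let $Z=\sup_{\theta'\in V}\{\nu_N(\theta')-\nu_N(\theta)\}$ and $v=Nr^2+\mathbb E_\tau Z$. Then
$$P_\tau(|Z-\mathbb E_\tau Z|\ge t)\le2\exp\{-ct^2/(v+t)\}. \tag{6}$$
Under (A1) this is Gaussian concentration for a Lipschitz function. Under (A2) it follows from Klein and Rio (2005, Theorems 1.1 and 1.2). They show that a countable supremum $Z$ of sums of independent centered variables in $[-1,1]$ has both tails around its mean bounded by $\exp\{-t^2/(2\sigma^2+4\mathbb EZ+3t)\}$, where $\sigma^2$ is the largest variance of the sums.

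By a union bound and integration, $H$ such suprema with variance factors at most $v$ satisfy
$$\mathbb E\max_{j\le H}(Z_j-\mathbb EZ_j)\le C\big(\sqrt{v\log 2H}+\log 2H\big). \tag{7}$$

Given $\varepsilon\in(0,1)$ and $N_0\ge1$, define a critical radius and a Lipschitz minorant of it:
$$r(\theta)=\sup\{r\ge0:R_{N_0}(V(\theta,r))\ge\varepsilon N_0r^2\},\qquad \rho(\theta)=\inf_{\theta'\in\Theta_0}\{r(\theta')+|\theta-\theta'|\}.$$
The radius $r(\theta)$ is finite, because $R_{N_0}(V(\theta,r))$ is bounded under (A2) and is at most $r\sqrt{N_0d}$ under (A1). The function $\rho$ is 1-Lipschitz, and $\rho\le r$.

**Lemma 3.5** (Uniform deviations). *There is $C_1\ge1$ such that the following holds for all $\tau\in\Theta$, $\theta\in\Theta_0$, $N\ge N_0$ and $x\ge1$. With $P_\tau$-probability at least $1-4e^{-x}$,*
$$\nu_N(\theta')-\nu_N(\theta)\le C_1\varepsilon N\{|\theta'-\theta|^2+\rho(\theta)^2\}+C_1x/\varepsilon\qquad\text{for all }\theta'\in\Theta_0 .$$

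*Proof.* If $s>\rho(\theta)$, then $V(\theta,s)\subset V(\theta'',2s)$ for some $\theta''$ with $r(\theta'')<s$. Therefore $R_N(V(\theta,s))\le4\varepsilon Ns^2$.

Put $s_j^2=2^j\{\rho(\theta)^2+x/(\varepsilon^2N)\}$ for $j\ge0$, so that $2^jx\le\varepsilon^2Ns_j^2$. By (6), the supremum of $\nu_N-\nu_N(\theta)$ over $V(\theta,s_j)$ is at most $C\varepsilon Ns_j^2$, except with probability $2e^{-2^jx}$. Sum these probabilities, and for each $\theta'$ use the smallest ball that contains it. ∎

The next two lemmas show that a large critical radius forces a large overfitting index at a nearby point.

**Lemma 3.6** (Packings force overfitting). *Assume (A2). There is $C_2$ such that the following holds. If $\theta_1,\dots,\theta_H\in V(\theta,r)$ have pairwise distances greater than $s$, and $\log H\ge C_2(1+nr^2)$, then*
$$\max_j\mathbb E_{\theta_j}\max_l\{\ell_n(\theta_l)-\ell_n(\theta_j)\}\ge cns^2 .$$

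*Proof.* Put $g_j=\log(p_{\theta_j}/p_\theta)$, $b=8\log B$ and $f_j(y,y')=\{g_j(y)-g_j(y')\}/b$. Then $|f_j|\le1/2$.

Let $I$ be uniform on $\{1,\dots,H\}$. Given $I$, draw i.i.d. triples $O_i=(X_i,X_i',Y_i)$ for $i\le n$. Here $X_i$ and $X_i'$ are independent with law $P_{\theta_I}$, and $Y_i\in\{-1,1\}$ has conditional mean $\phi_i:=f_I(X_i,X_i')$. Let $\mathcal F$ be the $\sigma$-field generated by all $X_i$ and $X_i'$, and let $\mathcal G_i=\mathcal F\vee\sigma(Y_1,\dots,Y_{i-1})$.

Using independent randomization, draw signs $\sigma_i$ with conditional means $(Y_i-\mathbb E[Y_i\mid\mathcal G_i])/2$. Each $\sigma_i$ has mean zero given $\mathcal F$ and the earlier signs. So the signs are i.i.d. uniform and independent of $\mathcal F$. Moreover,
$$\mathbb E[\sigma_i\phi_i]=\tfrac12\mathbb E\operatorname{Var}(\phi_i\mid\mathcal G_i).$$

Set $X_i^*=X_i$ if $\sigma_i=1$, and $X_i^*=X_i'$ otherwise. Draw $I'$ from the conditional law of $I$ given $\mathcal F$, conditionally independently of everything else. Given $I'$, the $X_i^*$ are i.i.d. with law $P_{\theta_{I'}}$. We have
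$$g_j(X_i^*)=\tfrac12\{g_j(X_i)+g_j(X_i')\}+\tfrac b2\sigma_if_j(X_i,X_i').$$
The first term has the same expectation for $j=I$ and $j=I'$. The second has mean zero for $j=I'$. The left side of the claimed inequality is therefore at least
$$\mathbb E\sum_i\{g_I(X_i^*)-g_{I'}(X_i^*)\}=\frac b4\sum_i\mathbb E\operatorname{Var}(\phi_i\mid\mathcal G_i). \tag{8}$$

Fix $i$, and let $\pi$ be the posterior of $I$ given all triples except $O_i$. Conditioning on these triples and on $(X_i,X_i')$ can only decrease the expected variance in (8). Since $P_{\theta_j}\ge\mu/B$,
$$\mathbb E\operatorname{Var}(\phi_i\mid\mathcal G_i)\ge B^{-2}\,\mathbb E\inf_\psi\sum_j\pi_j\|f_j-\psi\|^2_{L^2(\mu\otimes\mu)}=\frac{\mathbb E\sum_{j,l}\pi_j\pi_l|\theta_j-\theta_l|^2}{B^2b^2}.$$
The last numerator is at least $s^2(1-\mathbb E\max_j\pi_j)$.

Given $I$, the law of one triple has divergence at most $Cr^2$ from the product of $P_\theta\otimes P_\theta$ and a uniform sign. Fano's inequality gives
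$$\mathbb E\max_j\pi_j\le\frac{Cnr^2+\log2}{\log H}\le\frac12$$
when $C_2$ is large enough. Insert this in (8). ∎

**Lemma 3.7** (Critical radius and overfitting index). *For each $\varepsilon\in(0,1)$ there are an integer $K$ and a constant $c_\varepsilon>0$, depending only on $\varepsilon$ and $B$, with the following property. If $R_{Kn}(V(\theta,r))\ge\varepsilon Knr^2$, then*
$$1+\kappa_n(\theta')\ge c_\varepsilon nr^2\qquad\text{for some }\theta'\in V(\theta,r).$$

*Proof.* We may assume that $nr^2$ exceeds a large constant depending on $\varepsilon$ and $B$. Write $V=V(\theta,r)$.

*Step 1.* We find $\theta'\in V$ such that $U=\sup_V\ell_n-\ell_n(\theta')$ satisfies
$$w:=\mathbb E_{\theta'}U\ge c_1nr^2, \tag{9}$$
where $c_1>0$ depends only on $\varepsilon$ and $B$.

Under (A1), take $K\ge\varepsilon^{-2}$. Then $R_n(V)=K^{-1/2}R_{Kn}(V)\ge nr^2$, and $\theta'=\theta$ gives $w\ge nr^2/2$.

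Under (A2), put $s=c_0r$, with $c_0$ chosen below. If $V$ contains an $s$-separated set of the size required in Lemma 3.6, that lemma gives (9). Otherwise $V$ is covered by sets $V_j=V\cap V(\theta_j,s)$, $j\le H$, with $\theta_j\in V$ and $\log H\le2C_2nr^2$. By (7),
$$\varepsilon Knr^2\le2\max_jR_{Kn}(V_j)+C\sqrt K\,nr^2 .$$
Take $K\ge(2C/\varepsilon)^2$. For some $j$ we then have $R_n(V_j)\ge R_{Kn}(V_j)/K\ge\varepsilon nr^2/4$.

It remains to transfer this bound to data from $\theta_j$. For any $\tau$, write $P_{\theta_j}=\omega P_\tau+(1-\omega)P'$ with $\omega=1/(2B^2)$. The density of $P'$ is at most $2B$. Sample from this mixture, and let $m$ be the number of observations drawn from $P_\tau$. For $f=\log(p_{\theta''}/p_{\theta_j})$ with $\theta''\in V_j$, the centered sum of $f$ consists of three terms:

- the centered sum over the $m$ draws from $P_\tau$;
- the centered sum over the draws from $P'$;
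- the term $(m-\omega n)(P_\tau f-P'f)$, in which $|P_\tau f-P'f|\le Cs$.

Conditional Jensen's inequality removes the second term. By monotonicity in the sample size, the expected supremum of the first term is at least $\omega\,\mathbb E_\tau\sup_{V_j}\nu_n$. Take the supremum over $\tau$, and use (5) to bound the means. With $\theta'=\theta_j$, we get
$$w\ge\omega\varepsilon nr^2/4-C\sqrt n\,s-Cns^2 .$$
For small $c_0$ and large $nr^2$, this proves (9).

*Step 2.* Constants may now depend on $c_1$. By (5) and (9), we can partition $V$ into at most $C$ classes, on each of which $n\mathrm{KL}(P_{\theta'}\|P_{\theta''})$ varies by at most $w/8$. For each class, let $U_l$ be the supremum of $\nu_n-\nu_n(\theta')$ over the class, minus the supremum of $n\mathrm{KL}(P_{\theta'}\|P_{\theta''})$ over it. Then
$$\max_lU_l\le U\le\max_lU_l+w/8 .$$
Each $U_l$ satisfies (6) with $v\le Cw$. Since $w$ is large, (7) shows that $\mathbb E_{\theta'}U_l\ge w/2$ for some $l$. Thus $P_{\theta'}(U\le w/4)\le2e^{-cw}$. As $W_n(\theta')\ge U\ge0$, we conclude that $e^{-\kappa_n(\theta')}\le e^{-w/4}+2e^{-cw}$. ∎

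Our estimator perturbs a fitted null density $p_\theta$ in a learned direction $h$. We describe the directions in each setting.

- Under (A1), let $\mathcal H_\theta=\mathbb R^d$, let $q_h=p_{\theta+h}$, and let $y_{\theta'}=\theta'-\theta$. In formulas we set $B=1$.
- Under (A2), let $\mathcal H_\theta$ be the set of $h\in L^2(P_\theta)$ for which $q_h=p_\theta(1+h)$ is a density with values in $[1/B,B]$. Let $y_{\theta'}=p_{\theta'}/p_\theta-1$.

In both cases $\mathcal H_\theta$ is closed and convex, and it contains $0$ and all $y_{\theta'}$. For the true parameter $\tau$, define the concave function
$$S(h)=\langle y_\tau,h\rangle-\tfrac12\|h\|^2=\tfrac12\big(\|y_\tau\|^2-\|y_\tau-h\|^2\big).$$
Put $\eta=1/(4B^2)$ and $\lambda=1/(2B^4)$.

**Lemma 3.8** (Learning a direction). *There is a constant $a\in(0,1/12]$ such that the following hold.*

1. *For $h\in\mathcal H_\theta$, we have $\mathbb E_\tau[p_\theta/q_{\eta h}]\le e^{-\eta S(h)}$.*
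2. *For $\theta'\in\Theta_0$, we have $S(\lambda y_{\theta'})\ge\lambda\{F(\theta')-F(\theta)+3a|\theta'-\theta|^2\}$.*
3. *Let $\mathcal R$ be an event in $N$ observations with $P_\theta(\mathcal R)\le e^{-L}$. There is a statistic $\widehat h\in\mathcal H_\theta$ such that, for all $\tau\in\Theta$ and $x>0$,*
$$P_\tau\big(NS(\widehat h)\ge L/2-1-x\big)\ge P_\tau(\mathcal R)-e^{-x}.$$

*Proof.* (1) Under (A1), the expectation equals $\exp\{-\eta\langle y_\tau,h\rangle+\eta^2\|h\|^2\}$. Under (A2), use $1/(1+z)\le1-z+2z^2$ for $z\ge-1/2$, together with $\mathbb E_\tau h=\langle y_\tau,h\rangle$ and $\mathbb E_\tau h^2\le B^2\|h\|^2$.

(2) Write $y=y_{\theta'}$. We have
$$\langle y_\tau,y\rangle\ge F(\theta')-F(\theta)+\lambda\|y\|^2 .$$
Under (A1) this is an identity. Under (A2) it follows from $y-\log(1+y)\ge y^2/(2B^2)$ and $P_\tau\ge B^{-2}P_\theta$. Hence $S(\lambda y)\ge\lambda\{F(\theta')-F(\theta)+\lambda\|y\|^2/2\}$. Finally, $\|y\|\asymp|\theta'-\theta|$.

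(3) All distributions in the model are equivalent, so we may assume that $P_\theta(\mathcal R)>0$.

Under (A2), let $r_t$ be the ratio of successive terms of the martingale $P_\theta(\mathcal R\mid X_1,\dots,X_t)$, with $r_t=1$ once the martingale has vanished. Given the past, $f_t=\sqrt{r_t}-1$ is a function of $X_t$. Since $\mathbb E_\theta[r_t\mid\text{past}]=1$, its $P_\theta$-mean is $-\|f_t\|^2/2$. Consequently,
$$\mathbb E_\tau[\sqrt{r_t}\mid\text{past}]=1+S(f_t)\le e^{S(f_t)} .$$
So $\prod_t\sqrt{r_t}\,e^{-S(f_t)}$ has $P_\tau$-expectation at most one. On $\mathcal R$ we have $\prod_tr_t\ge e^L$. Hence $\sum_tS(f_t)\ge L/2-x$ on $\mathcal R$, outside an event of probability $e^{-x}$.

Let $\widehat h$ be the projection of $N^{-1}\sum_tf_t$ onto $\mathcal H_\theta$. Concavity handles the averaging. The projection cannot decrease $S$, because $y_\tau\in\mathcal H_\theta$.

Under (A1), interpolate the partial sums of $X_i-\theta$ by independent Brownian bridges. This gives a process $(Y_t)_{t\le N}$ with $Y_t=ty_\tau+\xi_t$, where $\xi$ is a Brownian motion under $P_\tau$. The variable $E=\frac12\{1+\mathbf 1_{\mathcal R}/P_\theta(\mathcal R)\}$ is bounded, is at least $1/2$, and has $P_\theta$-mean one. By martingale representation under $P_\theta$, there is an adapted process $u$ with
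$$\log E=\int_0^Nu_t\cdot dY_t-\frac12\int_0^N\|u_t\|^2dt .$$
Under $P_\tau$, the variable $\exp\{\frac12\int u\cdot d\xi-\frac18\int\|u\|^2dt\}$ has mean at most one. Thus, outside an event of probability $e^{-x}$,
$$\log E\le\int_0^N\big(\langle y_\tau,u_t\rangle-\tfrac14\|u_t\|^2\big)dt+2x=2\int_0^NS(u_t/2)\,dt+2x .$$
On $\mathcal R$ we have $\log E\ge L-\log2$. Take $\widehat h=(2N)^{-1}\int_0^Nu_t\,dt$ and use concavity. ∎

*Proof of Theorem 3.2.* Set $\zeta=\eta\lambda a/8$ and $\varepsilon=\zeta/C_1$. Take $K$ from Lemma 3.7, and define $r(\cdot)$ and $\rho(\cdot)$ with $N_0=Kn$. Let $x=\log(32/\beta)$ and $N=Jn$, where $J\ge K$ is chosen at the end.

*Step 1: the size of the given test.* Fix $\theta\in\Theta_0$. Choose $r\ge r(\theta)/2$ in the set that defines $r(\theta)$, and take $\theta'$ from Lemma 3.7. By Cauchy–Schwarz, (2) and (5),
$$\mathbb E_\theta\varphi\le(\mathbb E_{\theta'}\varphi)^{1/2}e^{Cnr^2}\le\alpha^{1/2}\exp\{-A(1+\kappa_n(\theta'))/2+Cnr^2\}.$$
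We fix $A$ so large that the right side is at most $\alpha^{1/2}e^{-8-8nr^2}$. This is at most $\alpha^{1/2}e^{-8-2n\rho(\theta)^2}$.

Form the majority vote over $J$ blocks. Let $\mathcal R$ be the set of samples at which the vote rejects with conditional probability at least $1/2$. This derandomization at most doubles both errors. By (3), $P_\tau(\mathcal R)\ge1-2\cdot0.8^J$ for $\tau\in\Theta_1$, and
$$P_\theta(\mathcal R)\le e^{-L(\theta)},\qquad L(\theta):=N\rho(\theta)^2+\tfrac J4\{1+\log(1/\alpha)\}. \tag{10}$$

*Step 2: the estimator.* The holdout set has size $N$. The training set consists of two blocks of size $N$, with log-likelihoods $\ell'$ and $\ell''$.

Let $\widehat\theta$ maximize $\ell'$ over $\Theta_0$, up to an error of $1$. All directions are taken at $\widehat\theta$. From the second block, compute $h_1$ by Lemma 3.8(3) for the event $\mathcal R$. Also let $\tilde\theta$ maximize
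$$\Phi(\theta)=\ell''(\theta)-\ell''(\widehat\theta)+2aN|\theta-\widehat\theta|^2$$
over $\Theta_0$, up to an error of $1$, and put $h_2=\lambda y_{\tilde\theta}$. The supremum of $\Phi$ is finite, since $2a<1/2$. The estimator is
$$\widehat q=q_{\eta(h_1+h_2)/2}.$$

Fix $\tau\in\Theta_1$, and write
$$\widehat\rho=\rho(\widehat\theta),\qquad \Gamma=\sup_{\Theta_0}F-F(\widehat\theta),\qquad u=\sup_{\theta\in\Theta_0}\{F(\theta)-F(\widehat\theta)+a|\theta-\widehat\theta|^2\}.$$
The inequalities in Steps 3 and 4 hold together with probability at least $1-16e^{-x}-2\cdot0.8^J$.

*Step 3: overfitting on the holdout set.* Choose a nonrandom $\theta^\circ\in\Theta_0$ with $F(\theta^\circ)\ge\sup_{\Theta_0}F-1/N$. Apply Lemma 3.5 to the first training block, with center $\theta^\circ$. Since $\ell'(\widehat\theta)\ge\ell'(\theta^\circ)-1$ and $\rho(\theta^\circ)\le\widehat\rho+|\theta^\circ-\widehat\theta|$,
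$$N\Gamma\le3\zeta N(|\theta^\circ-\widehat\theta|^2+\widehat\rho^{\,2})+Cx\le(3\zeta/a)Nu+3\zeta N\widehat\rho^{\,2}+Cx .$$
The second inequality uses $a|\theta^\circ-\widehat\theta|^2\le u+1/N$.

Next apply Lemma 3.5 to the holdout set, conditionally on the training set, with center $\widehat\theta$. Since $\zeta\le a$,
$$\sup_{\theta\in\Theta_0}\{F(\theta)-F(\widehat\theta)+\zeta|\theta-\widehat\theta|^2\}\le\Gamma+(\zeta/a)u .$$
The holdout value of $W_N(\widehat\theta)$ therefore satisfies
$$W_N(\widehat\theta)\le(4\zeta/a)Nu+4\zeta N\widehat\rho^{\,2}+Cx. \tag{11}$$

*Step 4: the gain of the estimator.* Condition on the first training block. Choose $\theta^*$ within $1/N$ of the supremum that defines $u$. By (6) for the single point $\theta^*$,
$$\nu_N(\theta^*)-\nu_N(\widehat\theta)\ge-\zeta N|\theta^*-\widehat\theta|^2-Cx$$
on the second block. Hence $\Phi(\tilde\theta)\ge\Phi(\theta^*)-1\ge Nu-Cx$. Lemma 3.5 on the same block gives
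$$\Phi(\tilde\theta)\le N\{F(\tilde\theta)-F(\widehat\theta)+3a|\tilde\theta-\widehat\theta|^2\}+\zeta N\widehat\rho^{\,2}+Cx .$$
Parts (2) and (3) of Lemma 3.8 now yield
$$NS(h_2)\ge\lambda(Nu-\zeta N\widehat\rho^{\,2})-Cx,\qquad NS(h_1)\ge L(\widehat\theta)/2-1-x .$$
By part (1), Markov's inequality and the concavity of $S$,
$$\sum_{X\in D_0}\log\frac{\widehat q(X)}{p_{\widehat\theta}(X)}\ge\frac\eta4L(\widehat\theta)+\frac{\eta\lambda}2(Nu-\zeta N\widehat\rho^{\,2})-Cx. \tag{12}$$

The statistic $\log T$ is the left side of (12) minus $W_N(\widehat\theta)$. When we subtract (11) from (12), the terms in $u$ cancel, by the choice of $\zeta$. Since $5\zeta\le\eta/4$, (10) gives
$$\log T\ge\frac\eta4L(\widehat\theta)-5\zeta N\widehat\rho^{\,2}-Cx\ge\frac{\eta J}{16}\{1+\log(1/\alpha)\}-Cx .$$
Take $J=\lceil C'x\rceil$ with a sufficiently large constant $C'$. Then $T>1/\alpha$ with probability at least $1-\beta$. The test uses $3Jn$ observations. ∎

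### 3.3. Optimal splitting ratio

For regular hypotheses, the constants can be found exactly. Assume (A1) with $d=p+k$ and $\Theta_0=\{0\}^p\times\mathbb R^k$. For total sample size $n$, let $\delta=n|\theta_{[p]}|^2$ be the noncentrality. We consider all SLRTs with numerator $\mathcal N_d(\widehat\theta,\mathrm{Id})$, where $\widehat\theta$ is any estimator based on $D_1$. Define
$$\delta^*(m_0)=\frac{k+\sqrt{k^2+4m_0kp}}{2m_0m_1},\qquad s=\frac{m_1\delta^*}{p+m_1\delta^*}.$$

**Theorem 3.9** (Sharp detection boundary). *Fix $\alpha,\epsilon\in(0,1)$. Let $k,p\to\infty$, with $n$ and $m_0$ varying arbitrarily.*

1. *Let $\widehat\theta$ be the training mean with its first $p$ coordinates multiplied by $s$. Then the power tends to one uniformly over $\delta\ge(1+\epsilon)\delta^*$.*
2. *For every estimator, the infimum of the power over $\delta\ge(1-\epsilon)\delta^*$ tends to zero.*
3. *The minimizer of $\delta^*$ lies in $(1/3,1/2)$, and $\delta^*(0.4)\le\frac{25}{24}\min_{m_0}\delta^*(m_0)$ for all $k,p\ge1$.*

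*Proof.* Rescale by $\sqrt n$. The holdout and training means $X$ and $Y$ then have covariances $\mathrm{Id}/m_0$ and $\mathrm{Id}/m_1$, and
$$\Lambda:=2\log T=m_0\big(|X_{[p]}|^2-|X-\widehat\theta|^2\big).$$
The definitions give $m_0s\delta^*=k/m_1$ and $s(\delta^*+p/m_1)=\delta^*$.

(1) Here $\Lambda$ equals $m_0(2s\langle X_{[p]},Y_{[p]}\rangle-s^2|Y_{[p]}|^2)$ minus an independent $\chi^2_k/m_1$ variable. For $\delta=t\delta^*$ with $t\ge1$,
$$\mathbb E\Lambda=m_0\{(2s-s^2)\delta-s^2p/m_1\}-k/m_1\ge(t-1)k/m_1,$$
$$\operatorname{Var}\Lambda=4m_0s^2\delta+\frac{4m_0^2s^2(1-s)^2\delta+4m_0s^2p}{m_1}+\frac{2m_0^2s^4p+2k}{m_1^2}\le\frac{Ctk}{m_1^2}.$$
Chebyshev's inequality proves the claim.

(2) Give the rescaled parameter a centered Gaussian prior with independent coordinates. The first $p$ have variance $\delta'/p$, where $\delta'=(1-\epsilon/2)\delta^*$. The others have a large variance. The prior probability of $\delta\ge(1-\epsilon)\delta^*$ tends to one.

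Write $X=\bar X+\xi$, where $\bar X=\mathbb E[X\mid D_1]$. The coordinates of $\xi$ are Gaussian and independent of each other and of $D_1$. Their variances are at most $1/(m_0m_1)$. The last $k$ variances are at least $(1-\epsilon/8)/(m_0m_1)$ if the prior variance is large enough. With $z=\bar X-\widehat\theta$,
$$\Lambda/m_0=|\bar X_{[p]}|^2+2\langle\bar X_{[p]},\xi_{[p]}\rangle-\sum_{j>p}\xi_j^2-|z|^2-2\langle z,\xi\rangle .$$
The last two terms together are at most $\langle z,\xi\rangle^2/|z|^2=O_P(1/(m_0m_1))$, where we read $0/0$ as $0$.

The variable $m_0|\bar X_{[p]}|^2$ is distributed as $m_0s'\delta'\chi^2_p/p$, where $s'=m_1\delta'/(p+m_1\delta')\le s$. It is thus at most $(1-\epsilon/2+o_P(1))k/m_1$. The cross term contributes $O_P(\sqrt k/m_1)$ to $\Lambda$. Altogether,
$$m_1\Lambda/k\le-3\epsilon/8+o_P(1).$$
So the average power under the prior tends to zero.

(3) Put $v=\sqrt{1+4m_0p/k}$. The derivative of $\log\delta^*$ is $1/m_1-(v+1)/(2vm_0)$. It vanishes exactly when $m_0/m_1=(v+1)/(2v)$. The left side increases in $m_0$, while the right side decreases and lies in $(1/2,1)$. Hence there is a unique minimizer $m^*$, and it lies in $(1/3,1/2)$.

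If $m^*\ge0.4$, then $\delta^*(0.4)/\delta^*(m^*)\le0.25/0.24$, because $v$ increases. If $m^*<0.4$, use that $(1+v)/\sqrt{m_0}$ decreases. The ratio is then at most $\sqrt{m^*}(1-m^*)/(0.6\sqrt{0.4})<1.02$. ∎

For comparison, consider the maximum likelihood estimator. By the moment formulas of Strieder and Drton (2022), $\mathbb E\Lambda$ changes sign at $\delta=k/m_0+d/m_1$. The minimum of this expression over $m_0$ is $(\sqrt k+\sqrt d)^2$. When $k/p\to0$, shrinkage lowers the boundary from about $p$ to $\frac12\sqrt{27kp}$, and the optimal ratio tends to $1/3$ rather than to $0$.

## 4. Examples and unbounded models

### 4.1. Regular hypotheses

In the setting of Section 3.3, let $\Theta_1=\{\theta:|\theta_{[p]}|\ge\Delta\}$. Here $\kappa_n=\frac k2\log2$ exactly. With $L=\log(1/\alpha)+\frac k2\log2$, Corollary 3.3 gives, for all $k$ and $p$,
$$N_{\rm split}\asymp N_{\rm plug}\asymp1+\frac{L+\sqrt{pL}}{\Delta^2}. \tag{13}$$

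Indeed, the right side is the order of $N_\kappa$, by the following standard argument. For the upper bound, the $\chi^2_p$ test with threshold $p+2\sqrt{pL}+2L$ has size at most $e^{-L}$ (Laurent and Massart, 2000). Chebyshev's inequality bounds its power.

For the lower bound, give the first $p$ coordinates independent uniform values $\pm\Delta/\sqrt p$. With $\delta=n\Delta^2$, the likelihood ratio of this mixture has second moment $\cosh(\delta/p)^p$. Cauchy–Schwarz then forces
$$0.81\le e^{-L}\exp\big(\min\{\delta,\delta^2/(2p)\}\big).$$

The same calculation with $L=\log(1/\alpha)$ gives $N_{\rm opt}$. Taking $p=1$ and small $\Delta$ shows that the factor in Corollary 3.4 is sharp.

### 4.2. Arbitrary null hypotheses

The cost of overfitting is attained for every Gaussian null. Let $V\subset\mathbb R^d$ be arbitrary, and take $\Theta_0=V\times\{0\}$ and $\Theta_1=V\times\{\Delta\}$. Then $N_{\rm opt}\asymp1+\log(1/\alpha)/\Delta^2$, whatever $V$ is. In contrast,
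$$N_{\rm split}\asymp\min\Big\{n:n\Delta^2\ge\log(1/\alpha)+\sup_{\theta\in\Theta_0}\kappa_n(\theta)\Big\}.$$

To see this, note that a test with power $0.9$ at $(\theta,\Delta)$ has size at least $0.81e^{-n\Delta^2}$ at $(\theta,0)$. The normal test on the last coordinate attains size $e^{-cn\Delta^2}$ when $n\Delta^2$ is large. The bound $\kappa_{tn}\le\sqrt t\,\kappa_n$ absorbs the constants, and Corollary 3.3 applies.

### 4.3. Unbounded likelihood ratios

Theorem 3.2 does not extend to all models. On $\{0,1,\dots,K\}$, let each null distribution put mass $1/(2K)$ on each point of some $j$-element subset of $\{1,\dots,K\}$, and the remaining mass at $0$. Let the alternative $Q$ put mass $1/(2K)$ on every nonzero point and $1/2$ at $0$.

Here $\kappa_n\equiv0$. The test that rejects when one of three observations is nonzero has power $7/8$, and its size tends to zero as $K/j\to\infty$. However, $M_{n_0}$ dominates the likelihood of $Q$ whenever $n_0\le j$. Every such SLRT therefore has power at most $\alpha$.

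A weaker bound holds without any condition on the likelihood ratios. It uses the integral $I_N=\int M_N\,d\mu^{\otimes N}$ of Shtarkov (1987), whose logarithm is the minimax coding regret of the null model.

**Theorem 4.1** (General models). *In any dominated model, let $\mathcal R$ be a rejection region for $n$ observations with size at most $1/10$ and power at least $4/5$ on $\Theta_1$. If $J\ge3\log(2I_{4Jn}/\alpha)$, then some SLRT with $n_0=Jn$ and $n_1=0$ has power at least $1-0.8^J$ on $\Theta_1$.*

*Proof.* Let $\mathcal M$ be the region in which at least half of $J$ blocks lie in $\mathcal R$. We claim that
$$\int_{\mathcal M}M_{Jn}\le e^{-J/3}I_{4Jn}. \tag{14}$$
By monotone convergence, it suffices to treat a finite $\Theta_0$.

Let $y$ consist of $4J$ blocks. For a set $E$ of $J$ block indices, let $\widehat\theta_E$ maximize the null likelihood of $y_E$. Define
$$f_E(y)=\mathbf 1\{y_E\in\mathcal M\}\;p_{\widehat\theta_E}^{\otimes4Jn}(y)\prod_{b\notin E}\mathbf 1\{y_b\notin\mathcal R\}.$$
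Integrating first over the blocks outside $E$ gives $\int f_E\ge0.9^{3J}\int_{\mathcal M}M_{Jn}$.

On the other hand, $f_E\le M_{4Jn}$. Moreover, $f_E(y)$ vanishes unless $y$ has at least $J/2$ rejecting blocks and $E$ contains all of them. For a uniformly random $E$, this has probability at most $4^{-J/2}$. Averaging over $E$ gives
$$0.9^{3J}\int_{\mathcal M}M_{Jn}\le2^{-J}I_{4Jn},$$
which implies (14).

The function $M_{Jn}\mathbf 1_{\mathcal M}/\alpha$ thus has integral at most $1/2$. Add a strictly positive function to make it a density $q$. The resulting SLRT rejects on all of $\mathcal M$, and (3) bounds its power. ∎

## 5. Extension to the cross-fit and subsampled SLRT

The cross-fit and subsampled tests reject when a convex combination $\bar T=\sum_bw_bT_b$ of split likelihood ratios exceeds $1/\alpha$. All $T_b$ are computed from the same $N$ observations, with splits and weights fixed in advance.

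**Corollary 5.1** (Several splits). *Suppose that every holdout set has at least $mN$ observations, for some $m>0$. Assume either (A1), with any number of splits, or (A2) and (A3), with at most $H$ splits. If the test based on $\bar T$ has power at least $0.9$ on $\Theta_1$, then $N\ge cN_\kappa$. The constant depends on $m$, and in the second case also on $H$, $B$, $G$ and $\gamma$.*

*Proof.* It suffices to show that $P_\theta(\bar T>1/\alpha)\le Ce^{-c\kappa_n(\theta)}$ on $\Theta_0$, where $n$ is a constant multiple of $N$. Interpolating with the bound $\alpha$ then gives (4), and the proof of Corollary 3.3 applies.

In the second case, take $n=N$. The bound follows from $\sqrt{\bar T}\le\sum_b\sqrt{T_b}$, (1) and (A3).

Under (A1), put $\varepsilon=1/(2C_1)$ and $n=KN$, with an integer $K\ge(4/(m\varepsilon))^2$. Define $r(\theta)$ with $N_0=n$, and choose $r\ge r(\theta)/2$ in its defining set. Lemma 3.5 with $\tau=\theta$ and $x=3$ gives $W_n(\theta)\le C(1+Nr^2)$ with probability at least $1/2$. Hence $\kappa_n(\theta)\le C(1+Nr^2)$.

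For a subsample $D$, let $Z(D)$ be the supremum over $V(\theta,r)$ of the centered log-likelihood ratio against $\theta$. Its mean is $\sqrt{|D|/N}\,z$, where $z=R_N(V(\theta,r))\ge4Nr^2/m$. Consider the events
$$E=\{Z(\text{full sample})\ge(1-m/8)z\},\qquad E_b=\{Z(\text{training set }b)\le(1-3m/8)z\}.$$
Since $\sqrt{1-m}\le1-m/2$, Gaussian concentration shows that each fails with probability at most $e^{-Nr^2/8}$.

On $E\cap E_b$, subadditivity of $Z$ gives $Z(\text{holdout set }b)\ge mz/4\ge Nr^2$. The value of $W(\theta)$ on that holdout set is then at least $Nr^2/2$. The product $T_be^{W(\theta)}$ has conditional mean at most one given the training set, and $E_b$ depends only on the training set. Therefore
$$\mathbb E_\theta[T_b\mathbf 1_E]\le e^{-Nr^2/8}+e^{-Nr^2/2}.$$
Markov's inequality gives $P_\theta(\bar T>1/\alpha)\le3e^{-Nr^2/8}$. ∎

Conversely, the cross-fit test attains the order $N_\kappa$. It rejects whenever one of its two statistics exceeds $2/\alpha$, so Theorem 3.2 can be applied at level $\alpha/2$.

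## 6. Conclusion

In Gaussian models and in models with bounded likelihood ratios, the power of the best SLRT is determined by the overfitting of the null model. Data splitting and Markov's inequality cost only constant factors. Maximizing the null likelihood reduces the effective level by a factor exponential in $\kappa_n(\theta)$. The SLRT is therefore minimax rate-optimal against every alternative when $\kappa$ is of order at most $\log(1/\alpha)$. Otherwise, Corollary 3.3 identifies its rate. Beyond this unavoidable loss, the choice of estimator can matter by more than a constant factor, as (13) and Theorem 3.9 show.

The results have limits. The constants in Theorem 3.2 are not optimized, and its estimator is built from the test to be matched, so it need not be easy to compute. For non-Gaussian models with unbounded likelihood ratios, we obtain only Theorems 3.1 and 4.1. Our lower bounds do not cover averages over many splits with vanishing holdout fraction. Nor do they cover methods that replace the maximized null likelihood, such as that of Pull and Ramdas (2026). Whether these methods admit a similar characterization is open.

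## References

Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal. *Advances in Neural Information Processing Systems* 20.

Cesa-Bianchi, N., Conconi, A. and Gentile, C. (2004). On the generalization ability of on-line learning algorithms. *IEEE Trans. Inform. Theory* 50, 2050–2057.

Dunn, R., Ramdas, A., Balakrishnan, S. and Wasserman, L. (2023). Gaussian universal likelihood ratio testing. *Biometrika* 110, 319–337.

Föllmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In *Stochastic Differential Systems*. Springer.

Gerber, P. R., Han, Y. and Polyanskiy, Y. (2023). Minimax optimal testing by classification. *Conference on Learning Theory*.

Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. *Bernoulli* 30, 683–711.

Klein, T. and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. *Ann. Probab.* 33, 1060–1077.

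Koning, N. W. and van Meer, S. (2025). Anytime validity is free: inducing sequential tests. Preprint.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28, 1302–1338.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *Conference on Learning Theory*.

Liu, J. and Zadik, I. (2026). A Bayesian proof of the Bernoulli theorem. arXiv:2608.11031.

Pull, Y. and Ramdas, A. (2026). Gaffke likelihood ratio test and universal inference. arXiv:2612.37368.

Shi, H. and Drton, M. (2024). On universal inference in Gaussian mixture models. arXiv:2407.19361.

Shtarkov, Y. M. (1987). Universal sequential coding of single messages. *Problems Inform. Transmission* 23, 175–186.

Strieder, D. and Drton, M. (2022). On the choice of the splitting ratio for the split likelihood ratio test. arXiv:2203.06748.

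Takatsu, K. (2025). On the precise asymptotics of universal inference. arXiv:2503.14717.

Tse, T. and Davison, A. C. (2022). A note on universal inference. *Stat* 11, e501.

Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. *Proc. Natl. Acad. Sci. USA* 117, 16880–16890.

Zadik, I. (2026). A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321.
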